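\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Spineless $5$-manifolds in the $5$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman, Krushkal and Lidman used Seiberg-Witten theory and an exotic $4$-manifold to find a compact PL $5$-manifold which is simple homotopy equivalent to $\vee_{11}S^2$ and collapses to no $2$-complex. We give an elementary proof of their theorem, for any number of spheres. Following a construction of Newman, we take the exterior of a $2$-complex in $S^5$. The argument rests on general position and Alexander duality.
\end{abstract}

\maketitle

\section{Introduction}

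This note shows that the spineless $5$-manifold theorem of \cite{FKL} has a short proof within classical PL topology, with no input from gauge theory or from the theory of $4$-manifolds. We first fix the terminology and state the results.

\subsection{Spines}
Complexes are finite and simplicial, and a \emph{$k$-complex} has dimension at most $k$. As in \cite{FKL}, a \emph{spine} of a compact PL manifold $M^{2k+1}$ is a PL embedded $k$-complex $K\subset\operatorname{int}(M)$ to which $M$ collapses, so that $M$ is a regular neighborhood of $K$. The manifold is \emph{spineless} if no such $K$ exists. The main result of \cite{FKL} is the case $n=11$ of the following theorem.

\begin{thm}\label{thm:main}
For every $n\geq 0$ there is a spineless compact PL $5$-manifold $M\subset S^5$ which is simple homotopy equivalent to $\vee_n S^2$.
\end{thm}

The proof uses one observation twice: if $S^5$ is split into two $5$-manifolds and one of them has a spine, then the other is simply connected. We take one side to be a regular neighborhood of a $2$-complex with nontrivial fundamental group. The other side is then simply connected and spineless, and Alexander duality determines its homotopy type.

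\begin{remark}
The proof in \cite{FKL} starts from an exotic $\#_{11}(S^2\times S^2)$ of Baykur and Hamada \cite{BH}. It fills this manifold using an $h$-cobordism provided by Wall \cite{WallH}, and excludes a spine by comparing a non-vanishing and a vanishing theorem for Seiberg-Witten invariants. None of these results enters the proof of Theorem~\ref{thm:main}. Like the construction of \cite{FKL}, ours gives infinitely many examples; see Remark~\ref{rem:many}.
\end{remark}

\begin{remark}
The idea of the construction is due to Newman \cite{Newman}. He showed that the exterior of an acyclic, non-simply connected $2$-complex in $S^5$ is a contractible manifold with non-simply connected boundary. See \cite[Part I]{Edwards} for an account, and \cite{Guilbault} for a study of polyhedra to which such manifolds collapse. For $n=0$ our $M$ is a Newman manifold. It is also well known that the fundamental group of the boundary obstructs collapsing to codimension three; compare \cite[Theorem 30]{ALSY}. What we add is the observation that Newman's construction, with spheres wedged onto the $2$-complex, proves the theorem of \cite{FKL}. We give the whole argument and do not quote Newman's result.
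\end{remark}

The same proof works in all higher odd dimensions.

\begin{thm}\label{thm:high}
For every $k\geq 2$ and $n\geq 0$ there is a spineless compact PL $(2k+1)$-manifold which is simple homotopy equivalent to $\vee_n S^k$.
\end{thm}

Consequently \cite[Theorem 2]{FKL}, on the existence of spines in other dimensions, needs an extra hypothesis for $k\geq3$; see Section~\ref{sec:high}.\footnote{All references to statements and proofs in \cite{FKL} are to the arXiv version.}

\subsection{The role of exotic smooth structures}
The main theorem of \cite{FKL} places no condition on $\partial M$. The example given there has simply connected boundary, and ours do not. The next statement shows that this additional property is the one which requires exotic $4$-manifolds.

\begin{proposition}\label{prop:exotic}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{\cite{FKL}} A symplectic $4$-manifold homeomorphic to $\#_{11}(S^2\times S^2)$ bounds a spineless $5$-manifold $M\simeq\vee_{11}S^2$.
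\item[(b)] If a spineless $5$-manifold $M\simeq\vee_{11}S^2$ has simply connected boundary, then $\partial M$ is an exotic $\#_{11}(S^2\times S^2)$ or an exotic $\#_{11}(\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2)$.
\end{enumerate}
\end{proposition}

Symplectic manifolds as in (a) exist by \cite[Theorem A]{BH}. The proposition is included only for comparison, and neither theorem depends on it. It is proved in Section~\ref{sec:exotic}, where we also shorten the argument of \cite{FKL} for (a).

\section{Spineless \texorpdfstring{$5$}{5}-manifolds: proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with the general position lemma. The manifold is constructed in Section~\ref{sec:M}.

\subsection{Exteriors of \texorpdfstring{$2$}{2}-complexes}
We use two textbook facts of PL topology \cite[Chapters 3 and 5]{RS}.

\smallskip\noindent\textbf{Facts.}
\begin{enumerate}
\item A complex $K\subsetneq S^d$ has a regular neighborhood $N$. For any such $N$, both $N$ and $\overline{S^d\smallsetminus N}$ are compact PL $d$-manifolds with boundary $\partial N$. Moreover $N\simeq K$, and $N\smallsetminus K\cong\partial N\times[0,1)$.
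\item (General position.) Let $K$ be a $k$-complex in the interior of a PL $d$-manifold, and let $j+k<d$. A map of $D^j$ into the manifold whose boundary misses $K$ is homotopic, rel boundary, to a map which misses $K$.
\end{enumerate}

\begin{lemma}\label{lem}
If a compact PL $5$-manifold $A\subset S^5$ has a spine, then $\overline{S^5\smallsetminus A}$ is simply connected.
\end{lemma}

\begin{proof}
Let $K$ be a spine of $A$. By (1), $S^5\smallsetminus K$ deformation retracts to $\overline{S^5\smallsetminus A}$. Any two points of $S^5\smallsetminus K$ are joined by a path in $S^5$, and any loop in $S^5\smallsetminus K$ bounds a singular disk in $S^5$. Since $2+2<5$, the path and the disk can be moved off $K$ by (2).
\end{proof}

\subsection{The \texorpdfstring{$5$}{5}-manifold \texorpdfstring{$M$}{M}}\label{sec:M}
Let $Q$ be the (triangulated) $2$-complex of the familiar presentation
\[
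G=\langle\, a,b \mid a^3=(ab)^2,\ \ b^5=(ab)^2 \,\rangle
\]
of the binary icosahedral group. The exponent sums of the relators are $(1,-2)$ and $(-2,3)$. They form a matrix of determinant $-1$, so $Q$ is acyclic. The permutations $a=(1\,4\,2)$ and $b=(1\,2\,3\,4\,5)$ satisfy both relations, because $ab=(2\,3)(4\,5)$. Hence $\pi_1(Q)=G\neq 1$.

Embed the $2$-complex
\[
P:=Q\vee(\vee_n S^2)
\]
in $\mathbb{R}^5\subset S^5$ by placing its vertices in general position and extending linearly. Let $N$ be a regular neighborhood of $P$, and set
\[
M:=\overline{S^5\smallsetminus N}.
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $M$ had a spine, then $N=\overline{S^5\smallsetminus M}$ would be simply connected by Lemma~\ref{lem}. But $\pi_1(N)\cong\pi_1(P)\cong G\neq1$. So $M$ is spineless.

Since $N$ does have a spine, Lemma~\ref{lem} shows that $M$ is simply connected. By (1) and Alexander duality,
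\[
\widetilde H_i(M)\cong\widetilde H_i(S^5\smallsetminus P)\cong\widetilde H^{4-i}(P)\cong
\begin{cases}\mathbb{Z}^n,& i=2,\\ 0,& i\neq 2.\end{cases}
\]
By the Hurewicz theorem, a basis of $H_2(M)$ is represented by a map $\vee_nS^2\to M$. This map is a homology isomorphism between simply connected complexes, so it is a homotopy equivalence by Whitehead's theorem. It is simple because the Whitehead group of the trivial group is zero \cite{Cohen}.
\end{proof}

\begin{remark}\label{rem:many}
The proof is unchanged if $Q$ is replaced by a wedge of $m\geq1$ copies of $Q$. By (1) we have $\partial M=\partial N\simeq N\smallsetminus P$, and by (2) we have $\pi_1(N\smallsetminus P)\cong\pi_1(N)$. Thus $\pi_1(\partial M)$ is the free product of $m$ copies of $G$. This group has $h^m$ homomorphisms to the symmetric group on five letters, where $h\geq 2$ is the corresponding number for $G$. So for each $n$ we obtain infinitely many pairwise non-homeomorphic examples.
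\end{remark}

\section{Higher dimensions: proof of Theorem \ref{thm:high}}\label{sec:high}

\begin{proof}
For $k\geq2$ we have $2+k<2k+1$, so Lemma~\ref{lem} holds for $(2k+1)$-manifolds in $S^{2k+1}$, with the same proof. Embed the $k$-complex $P=Q\vee(\vee_nS^k)$ in $S^{2k+1}$, and let $M$ be the closed complement of a regular neighborhood. The two applications of the lemma show that $M$ is spineless and simply connected. The group $\widetilde H_i(M)\cong\widetilde H^{2k-i}(P)$ is $\mathbb{Z}^n$ for $i=k$ and zero otherwise. As before, this gives a simple homotopy equivalence $\vee_nS^k\to M$.
\end{proof}

According to \cite[Theorem 2]{FKL}, for $k\neq 2$ a PL manifold $M^{2k+1}$ has as a spine any $k$-complex $K$ in its simple homotopy type. By Theorem~\ref{thm:high} this fails for every $k\geq3$. The proof given there needs $\pi_1(\partial M)\to\pi_1(M)$ to be an isomorphism in order to obtain an $h$-cobordism. It derives this from a collapse of $M$ to $K$, which is the desired conclusion, so the isomorphism should instead be a hypothesis. The proof of the main theorem of \cite{FKL} is not affected.

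\section{Simply connected boundaries: proof of Proposition \ref{prop:exotic}}\label{sec:exotic}

In this section we pass freely between the PL and smooth categories, which agree in dimensions at most five. We quote the following results on closed, oriented, simply connected smooth $4$-manifolds.
\begin{enumerate}
\item[(i)] Two such manifolds with isometric intersection forms are $h$-cobordant \cite{WallH} and homeomorphic \cite{Freedman}.
\item[(ii)] A symplectic one with $b^+>1$ has a nonzero Seiberg-Witten invariant \cite{Taubes}. It therefore contains no embedded sphere of square zero which is nonzero in rational homology \cite[Lemma 5.1]{FS}.
\item[(iii)] If $Y$ has indefinite intersection form, then every isometry of the form of $Y\#(S^2\times S^2)$ is induced by a diffeomorphism \cite{WallD}.
\item[(iv)] Two $h$-cobordisms with the same ends which induce the same isometry of intersection forms are diffeomorphic rel boundary \cite{Kreck}.
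\end{enumerate}

\begin{proof}[Proof of (a)]
Let $X$ be the symplectic manifold. Following \cite{FKL}, use (i) to form $M\simeq\vee_{11}S^2$ by attaching to $\natural_{11}(S^2\times D^3)$ an $h$-cobordism from its boundary to $X$. Suppose $M$ has a spine $K$. Choose a nonzero $2$-cycle $z$ in $K$ and a $2$-simplex occurring in $z$. This simplex thickens to a $2$-handle of $M$, whose cocore $D$ is a properly embedded $3$-disk with $D\cdot z\neq0$. So $[D]\neq0$ in $H_3(M,X;\mathbb{Q})$. This group injects into $H_2(X;\mathbb{Q})$, because $H_3(M;\mathbb{Q})=0$. The belt sphere $\partial D\subset X$ is therefore nonzero in rational homology. It has square zero, contradicting (ii).
\end{proof}

\begin{proof}[Proof of (b)]
Represent a basis of $H_2(M)$ by disjoint embedded spheres. Join their tubular neighborhoods to obtain a boundary connected sum $V\subset\operatorname{int}(M)$ of eleven $D^3$-bundles over $S^2$. Then $V$ has a spine, and $\partial V$ is one of the two standard manifolds in the statement. Each of these has an orientation-reversing diffeomorphism, and each has the form $Y\#(S^2\times S^2)$ with $Y$ indefinite.

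The cobordism $W=\overline{M\smallsetminus V}$ is simply connected by general position, its ends are simply connected, and $H_*(W,\partial V)\cong H_*(M,V)=0$. So $W$ is an $h$-cobordism, and $\partial M$ is homeomorphic to $\partial V$ by (i). Suppose they are diffeomorphic. By (iii), the isometry induced by $W$ is then induced by a diffeomorphism $\partial V\to\partial M$, and by (iv), $W$ is a product. Hence $M\cong V$ has a spine, a contradiction.
\end{proof}

\end{document}
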